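\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\CS}{CS}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Quantum Invariants, Residues, and Bernoulli Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hikami's exact asymptotic expansion of the SU(2)
Witten--Reshetikhin--Turaev invariant of the Seifert homology spheres with $M\geq3$
exceptional fibers. All of its coefficients are read off from one partial fraction
decomposition, once a symmetry of a Gauss sum has removed the constant term of the
Bernoulli generating function. No modular transformation, radial limit or
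$L$-function is needed. The same two facts also express the invariant as a limit of
derivatives of Eichler integrals.
\end{abstract}

\maketitle

\section{Introduction}

Witten~\cite{W} attached to a closed 3-manifold $\mathcal M$ the path integral
\[
 Z_k(\mathcal M)=\int \E^{2\pi\I k\CS(A)}\,\mathcal DA .
\]
Stationary phase predicts that for large $k$ it is a sum of oscillating terms, indexed
by the Chern--Simons values of flat connections. This prediction can be tested on the
invariant $\tau_N(\mathcal M)$ constructed by Reshetikhin and Turaev~\cite{RT}, the WRT
invariant. In the normalization $\tau_N(S^3)=1$ the two are related by
$Z_{N-2}=\sqrt{2/N}\,\sin(\pi/N)\,\tau_N$.

For Seifert manifolds the oscillating terms were written as residues by
Rozansky~\cite{R}. For Seifert homology spheres, Lawrence and Rozansky~\cite{LR} showed
that $\tau_N$ is exactly an integral plus finitely many residues, so that an asymptotic
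expansion exists. A second approach began with Lawrence and Zagier~\cite{LZ}, who
recognized the invariant of the Poincar\'e sphere as a limit of an Eichler integral.
Hikami extended it to three and four exceptional fibers~\cite{H3,H4}, and then to any
number $M$. His main result~\cite[Theorem~16]{H} gives every coefficient of the expansion
in closed form, in terms of Bernoulli polynomials and modular $S$-matrices.

Hikami's proof is long. It rewrites the invariant by Gauss reciprocity and cyclotomic
identities, identifies the outcome with limits of derivatives of Eichler integrals,
differentiates their modular transformation laws, and treats the case
$\sum_j1/p_j>1$ separately at each stage. Later derivations of an expansion also pass
through a $q$-series and its radial limits~\cite{FIMT,AM}. They then use completions of
false theta functions~\cite{MT}, resurgence~\cite{HLSS,AHLMSS}, or a Poisson formula with
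signs~\cite{Mu}. The link between Hikami's formula and the others has remained
indirect. He compared its leading term with that of the residue formula numerically
and noted that he had no direct proof, and Matsusaka and Terashima~\cite{MT} describe the
agreement of their formula with his as conjectural.

In this article we prove Hikami's theorem directly from the finite sum for $\tau_N$. We
start with the contour shift of Lawrence and Rozansky, which we prove in full. Our
contribution is that its residues can be evaluated to all orders in a few lines, and that
the result is Hikami's formula term by term. The kernel in each residue is the generating
function of the Bernoulli polynomials. Its polar term $1/t$ disappears from the total by
the Chinese remainder theorem. What remains is holomorphic and sees only the principal
part of the summand, which the binomial series supplies. We use no modular form, radial
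limit, $L$-function or reciprocity law, and not even the value of a Gauss sum. The sign of
$\sum_j1/p_j-1$ plays no role, except for one extra term for $\Sigma(2,3,5)$.

Section~\ref{sec:WRT} contains the contour shift and Section~\ref{sec:poles} the two
lemmas. In Section~\ref{sec:asym} we obtain the expansion, regroup its finite sums into
the shape in which Hikami states it, and recover the relation with Eichler integrals.
Section~\ref{sec:ex} treats the Poincar\'e sphere, and Section~\ref{sec:concl} concludes.
Some elementary identities are collected in the Appendix.

\section{WRT Invariant for Seifert Homology Spheres}\label{sec:WRT}

Let $M\geq3$, let $p_1,\dots,p_M\geq2$ be pairwise coprime, and let $N\geq2$. Put
$P=p_1\cdots p_M$, $L=2PN$, and
\begin{equation}
 F(t)=\frac{\prod_{j=1}^M2\sinh(t/2p_j)}{\bigl(2\sinh(t/2)\bigr)^{M-2}} .
\end{equation}
This function is even, has period $4\pi\I P$, has all its poles in $2\pi\I\mathbb Z$, and
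vanishes to second order at $0$. We normalize the invariant of $\Sigma(p_1,\dots,p_M)$ by
\[
 W_N=\E^{\frac{2\pi\I}{N}(\frac\phi4-\frac12)}\bigl(\E^{\frac{2\pi\I}N}-1\bigr)\tau_N,
 \qquad \phi=3-\frac1P+12\sum_{j=1}^Ms(P/p_j,p_j),
\]
where $s(\cdot,\cdot)$ is the Dedekind sum. Our only input from topology is the evaluation
of the surgery formula~\cite[(4.2)]{LR}, which is also Hikami's starting point:
\begin{equation}\label{start}
 W_N=\frac{\E^{\pi\I/4}}{2\sqrt L}\sum_{\substack{0<n<L\\ N\nmid n}}g(n),
 \qquad g(z)=\E^{-\pi\I z^2/L}F\Bigl(\frac{2\pi\I z}{N}\Bigr).
\end{equation}
The next statement and its proof are due to Lawrence and Rozansky~\cite[(4.8)]{LR}. The
device is the classical one for Gauss sums and Mordell integrals~\cite{Mo}.

\begin{prop}\label{prop:contour}
Let $\lambda=2\pi\E^{\pi\I/4}\sqrt{2P/N}$ and
$I_N=\frac12\int_{\mathbb R}\E^{-\pi u^2}F(\lambda u)\,\dd u$. Then
\begin{equation}\label{contour}
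 W_N=I_N+\frac{\E^{-3\pi\I/4}}{2\sqrt L}\sum_{c=0}^{2P-1}\E^{-\frac{\pi\I Nc^2}{2P}}
 \Res_{t=0}\left[F\Bigl(\frac tN-2\pi\I c\Bigr)\,\E^{\frac{\I t^2}{4\pi L}}\,
 \frac{\E^{ct/2P}}{\E^t-1}\right].
\end{equation}
\end{prop}

\begin{proof}
Put $G(z)=g(z)/(1-\E^{-2\pi\I z})$. Since $g(z+L)=\E^{-2\pi\I z}g(z)$, we have
$G(z)-G(z+L)=g(z)$. Let $\mathcal C$ be the line $z=\E^{-\pi\I/4}\sqrt L\,u$,
$u\in\mathbb R$. The function $G$ is holomorphic at $0$ and $L$, and has Gaussian decay in
the strip between $\mathcal C$ and $\mathcal C+L$. Hence
\[
 2\sqrt L\,\E^{-\pi\I/4}I_N=\int_{\mathcal C}g\,\dd z
 =\int_{\mathcal C}G\,\dd z-\int_{\mathcal C+L}G\,\dd z
 =2\pi\I\sum_{n=0}^{L-1}\Res_{z=n}G .
\]
A point $n$ with $N\nmid n$ contributes $g(n)$. At $n=cN$, the substitution
$z=cN-t/2\pi\I$ and the evenness of $F$ turn $2\pi\I\Res G$ into the $c$-th summand
of~\eqref{contour}.
\end{proof}

\section{Partial Fractions and Gauss Sums}\label{sec:poles}

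\subsection{Partial Fractions}

For $\ve\in\{\pm1\}^M$ put
\[
 [\ve]=\prod_j\ve_j,\qquad s_\ve=\sum_j\frac{\ve_j}{p_j},\qquad
 a_\ve\equiv P(M+s_\ve)\pmod{2P},\quad 0\leq a_\ve<2P .
\]
No $p_j$ divides $Ps_\ve$, so $s_\ve\notin\mathbb Z$ and $a_\ve\neq0,P$. Expanding the
numerator of $F$ gives
\begin{equation}\label{expandF}
 F(t)=\sum_\ve[\ve]\,\frac{\E^{s_\ve t/2}}{\bigl(2\sinh(t/2)\bigr)^{M-2}} .
\end{equation}
Define polynomials $f^m_k$ and weights $w_k(\ve)$ by
\begin{equation}\label{deff}
 (m-1)!\binom{x+y+\frac m2-1}{m-1}=\sum_{k\geq1}k\,f^m_k(x)\,y^{k-1},\qquad
 w_k(\ve)=\frac{[\ve]\,f^{M-2}_k(s_\ve/2)}{(M-3)!}.
\end{equation}
We write $\sum_{k,\ve}$ for the sum over $1\leq k\leq M-2$ and all $\ve$. Let $\kappa=1$ if
$\{p_j\}=\{2,3,5\}$, and $\kappa=0$ otherwise. Expansions similar to the following one
occur in~\cite{H} and~\cite[\S4]{MT}.

\begin{lemma}\label{lem:pf}
We have
\begin{equation}\label{pf}
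 F(t)=2\kappa\cosh\frac t{60}+\sum_{k,\ve}k\,w_k(\ve)
 \Bigl(-\frac{\dd}{\dd t}\Bigr)^{k-1}\frac{\E^{a_\ve t/2P}}{\E^t-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $m=M-2$ and $s=s_\ve$, and take $\operatorname{Re}t>0$. The binomial series gives
\[
 \frac{\E^{st/2}}{(2\sinh(t/2))^m}=\sum_{n\geq0}\binom{n+m-1}{m-1}\E^{-yt},
 \qquad y=n+\frac{m-s}2 .
\]
By~\eqref{deff} the binomial coefficient is $\sum_kkf^m_k(s/2)\,y^{k-1}/(m-1)!$, and this
polynomial vanishes for $-m<n<0$. If $|s|<m$, then $y>0$ for $n\geq0$ and $y<0$ for
$n\leq-m$. So we may sum instead over all $y>0$ with $y\equiv-a_\ve/2P\pmod1$. Over this
range $\sum\E^{-yt}=\E^{a_\ve t/2P}/(\E^t-1)$, and~\eqref{pf} follows
from~\eqref{expandF}.

The condition $|s|<m$ holds for $M\geq4$, because $|s|<M/2$. For $M=3$ it fails only when
$\kappa=1$ and $s=\pm31/30$. These two series have signs $[\ve]=\pm1$. The first contains
the extra exponent $y=-1/60$ and the second lacks $y=1/60$, which accounts for
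$\E^{t/60}+\E^{-t/60}$.
\end{proof}

\subsection{Gauss Sums}

The arithmetic of the problem is contained in the next identity. It replaces the
vanishing statements for dual Gauss sums used in~\cite{H,FIMT}.

\begin{lemma}\label{lem:gauss}
There is a number $\Gamma$, independent of $t$, such that
\[
 \sum_{c=0}^{2P-1}\E^{-\frac{\pi\I Nc^2}{2P}}F(t-2\pi\I c)=\Gamma\,F(t).
\]
\end{lemma}

\begin{proof}
The shift $t\mapsto t-2\pi\I c$ multiplies the $\ve$-th term of~\eqref{expandF} by
$\E^{-\pi\I a_\ve c/P}$. So it suffices to show that
\[
 \Gamma(a)=\sum_{c\bmod2P}\E^{-\pi\I(Nc^2+2ac)/2P}
\]
takes the same value at all $a_\ve$. If $u^2\equiv1\pmod{4P}$, the substitution
$c\mapsto uc$ shows that $\Gamma(ua)=\Gamma(a)$. For odd $p_j$, choose
$u\equiv-1\pmod{p_j}$ and $u\equiv1\pmod{4P/p_j}$. Then $ua_\ve\equiv a_{\ve'}$ both modulo
$p_j$ and modulo $2P/p_j$, where $\ve'$ is $\ve$ with its $j$-th sign reversed. The choice
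$u=-1$ reverses all signs. At most one $p_j$ is even, so these moves connect any two sign
vectors.
\end{proof}

\section{Exact Asymptotic Expansion of the WRT Invariant}\label{sec:asym}

\subsection{Evaluation of the Residues}

We use the Bernoulli polynomials $B_j(x)$ of~\eqref{bern}, and the convention
$\I^x=\E^{\pi\I x/2}$. For $k\geq1$, $n\geq0$ and $0<a<2P$, put
\begin{align}
 \beta_k(x)&=\sum_{0\leq2r<k}\frac{k!}{r!\,(k-2r)!}
 \Bigl(\frac{\I}{8\pi PN}\Bigr)^rB_{k-2r}(x),\label{beta}\\
 Q_k(a)&=\frac{\I^{-3/2}N^{k-1/2}}{\sqrt{2P}}\sum_{c=0}^{2P-1}
 \E^{-\frac{\pi\I ac}P}\,\beta_k\Bigl(\frac c{2P}\Bigr)\,\E^{-\frac{\pi\I Nc^2}{2P}},\\
 U_{k,n}(a)&=(-1)^{k-1}(2P)^{2n}\frac{k}{2n+k}\,B_{2n+k}\Bigl(\frac a{2P}\Bigr).
\end{align}
We regard $Q_k$ and $U_{k,n}$ as functions of $a$ modulo $2P$.

\begin{theorem}\label{thm:main}
For every $N\geq2$,
\begin{equation}\label{exact}
 W_N=\frac12\sum_{k,\ve}w_k(\ve)\,Q_k(a_\ve)+I_N .
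\end{equation}
For every $n_0\geq0$ we have, as $N\to\infty$,
\begin{equation}\label{tail}
 I_N=\sum_{n<n_0}\frac{T(n)}{n!}\Bigl(\frac{\pi\I}{2PN}\Bigr)^n+O(N^{-n_0}),
\end{equation}
where
\begin{equation}\label{T}
 T(n)=\frac12(2P)^{2n}F^{(2n)}(0)=\kappa+\frac12\sum_{k,\ve}w_k(\ve)\,U_{k,n}(a_\ve).
\end{equation}
\end{theorem}

\begin{proof}
Multiplying~\eqref{bern} by the exponential series gives
\[
 \E^{\frac{\I t^2}{4\pi L}}\frac{\E^{ct/2P}}{\E^t-1}
 =\frac1t\,\E^{\frac{\I t^2}{4\pi L}}
 +\sum_{k\geq1}\beta_k\Bigl(\frac c{2P}\Bigr)\frac{t^{k-1}}{k!}.
\]
Insert this in~\eqref{contour}. The first term does not depend on $c$. By
Lemma~\ref{lem:gauss} it contributes $\Gamma\Res_{t=0}F(t/N)\,\E^{\I t^2/4\pi L}/t$ to the sum
over $c$, and this is zero because $F(0)=0$. The second term is holomorphic at $0$, and
Lemma~\ref{lem:pf} gives
\[
 F\Bigl(\frac tN-2\pi\I c\Bigr)
 =\sum_{k,\ve}k!\,w_k(\ve)\,\E^{-\frac{\pi\I a_\ve c}P}\,\frac{N^k}{t^k}+O(1)
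 \qquad(t\to0).
\]
The residue of their product is
$\sum_{k,\ve}w_k(\ve)\,\E^{-\pi\I a_\ve c/P}N^k\beta_k(c/2P)$. This proves~\eqref{exact}.

On the line $\E^{\pi\I/4}\mathbb R$ the function $F$ has no pole and is $O(\E^{|t|})$. So on
that line it differs from $\sum_{n<n_0}F^{(2n)}(0)\,t^{2n}/(2n)!$ by
$O(|t|^{2n_0}\E^{|t|})$. Put $t=\lambda u$ and integrate, using
\[
 \lambda^2=\frac{8\pi^2\I P}N,\qquad
 \int_{\mathbb R}u^{2n}\E^{-\pi u^2}\dd u=\frac{(2n)!}{n!\,(4\pi)^n}.
\]
This gives~\eqref{tail} with the first expression in~\eqref{T}. The second expression is
obtained by inserting~\eqref{bern} in~\eqref{pf} and taking the coefficient of $t^{2n}$.
\end{proof}

The first equality in~\eqref{T} is the generating function for the tail
in~\cite[Theorem~18]{H}.

\subsection{Hikami's Form of the Expansion}

Theorem~\ref{thm:main} is the complete expansion. To see that it is the formula
of~\cite{H}, we only have to regroup finite sums. We first recall the notation used
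there.

Let $\mu\in\{0,1\}$ be the parity of $M$. For a tuple $\ell$ with $0<\ell_j<p_j$, let
$\chi^\ell$ be the $2P$-periodic function that equals $-[\ve]$ at
$P(1+\sum_j\ve_j\ell_j/p_j)$ and vanishes elsewhere. These $2^M$ residues are distinct,
since no nonempty sum of terms $\pm\ell_j/p_j$ with distinct $j$ is an integer. Replacing
$\ell_j$ by $p_j-\ell_j$ for an even number of indices does not change $\chi^\ell$, and
$\sum_\ell$ denotes a sum over one tuple from each such class. Put $\chi=\chi^{\ell^0}$,
where $\ell^0=(1,\dots,1)$ for odd $M$ and $\ell^0=(p_1-1,1,\dots,1)$ for even $M$. In both
cases $\chi$ is supported on the $a_\ve$, and
\begin{equation}\label{chi}
 \chi(a_\ve)=(-1)^M[\ve].
\end{equation}

The three $S$-matrices have the entries
\begin{gather*}
 \mathbf N^a_c=\sqrt{\frac2P}\cos\frac{\pi ac}P,\qquad
 \mathbf M^a_c=\sqrt{\frac2P}\sin\frac{\pi ac}P\qquad(P\nmid a),\\
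 \mathbf S^{\ell'}_{\ell}=\frac{2^M\I^{M-\mu}}{\sqrt{2P}}\,
 (-1)^{P\left(1+\sum_j\frac{\ell_j+\ell'_j}{p_j}\right)
 +P\sum_j\sum_{l\neq j}\frac{\ell'_j\ell_l}{p_jp_l}}
 \prod_j\sin\frac{\pi P\ell_j\ell'_j}{p_j^2}.
\end{gather*}
For $k=2b+2-\iota$ with $\iota\in\{0,1\}$, and with the numbers $K^{(j)}_{b,\iota}$
of~\eqref{K}, we abbreviate the recurring sums of~\cite{H} as
\begin{align*}
 H_k(x)&=\sum_{j=0}^bN^{b+j+\frac32-\iota}\Bigl(\frac{\I}{2P\pi}\Bigr)^{b-j}
 K^{(j)}_{b,\iota}\,\frac{k}{2j+2-\iota}\,B_{2j+2-\iota}(x),\\
 R_k(a)&=\begin{cases}
 \displaystyle\I^{-3/2}\sum_{c=0}^P\mathbf N^a_c\,\frac{2-\delta_{c,0}-\delta_{c,P}}2\,
 H_k\Bigl(\frac c{2P}\Bigr)\E^{-\frac{\pi\I Nc^2}{2P}}&\text{for even }k,\\[4mm]
 \displaystyle-\I^{-1/2}\sum_{c=1}^{P-1}\mathbf M^a_c\,
 H_k\Bigl(\frac c{2P}\Bigr)\E^{-\frac{\pi\I Nc^2}{2P}}&\text{for odd }k.
 \end{cases}
\end{align*}
Finally let $\sigma(a)=P-a\bmod2P$, and let $\xi_a=\{\frac{a+(M-1)P}{2P}\}-\frac12$, where the
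braces denote the fractional part. For a function $X$ of the residues modulo $2P$ not
divisible by $P$, put
\begin{multline}\label{Lambda}
 \Lambda_k[X]=\frac{(-1)^M}{2\,(M-3)!}\sum_{a=1}^{2P-1}\chi(a)\,f^{M-2}_k(\xi_a)\,X(a)\\
 -\frac{(-1)^{M(k+1)}}{(M-4)!}\sum_{h\geq1}\sum_{l=0}^{h-1}\ \sum_{|s_\ve-2h|<1}[\ve]\,
 f^{M-3}_k\Bigl(l+\frac{1-s_\ve}2\Bigr)\,
 X\bigl(\sigma^{M-1}(Ps_\ve-(2h-1)P)\bigr).
\end{multline}
The second line is omitted for $M=3$, and it vanishes for $k=M-2$.

\begin{lemma}\label{lem:regroup}
If $X(-a)=(-1)^kX(a)$, then $\frac12\sum_\ve w_k(\ve)X(a_\ve)=\Lambda_k[X]$. Moreover, the
first sum in~\eqref{Lambda} is twice its part with $0<a<P$, where
$\xi_a=\frac a{2P}-\frac\mu2$.
\end{lemma}

\begin{proof}
Let $h$ be the integer nearest to $s_\ve/2$, so that $s_\ve/2-h=\xi_{a_\ve}$. Split
$f^{M-2}_k(s_\ve/2)$ into $f^{M-2}_k(s_\ve/2-h)$ and a remainder. Reversing $\ve$ negates
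$s_\ve$, $h$ and $a_\ve$. By~\eqref{fprop} it multiplies $[\ve]$, each of the two pieces, and
$X(a_\ve)$ by $(-1)^M$, $(-1)^{M-k}$ and $(-1)^k$ respectively. So in either piece $\ve$ and
$-\ve$ contribute equally.

By~\eqref{chi}, the first piece gives the first line of~\eqref{Lambda} and the last
assertion. In the remainder we keep the terms with $h\geq1$ and double them. It is zero
for $M=3$, and otherwise~\eqref{fprop} telescopes it to
\[
 (-1)^{M-3-k}(M-3)\sum_{l=0}^{h-1}f^{M-3}_k\Bigl(l+\frac{1-s_\ve}2\Bigr).
\]
Also $\sigma^{M-1}(Ps_\ve-(2h-1)P)\equiv(-1)^{M-1}a_\ve\pmod{2P}$, so passing to this
argument of $X$ produces the sign $(-1)^{k(M-1)}$. The product of the two signs is
$-(-1)^{M(k+1)}$.
\end{proof}

\begin{theorem}[{Hikami~\cite[Theorem~16]{H}}]\label{thm:H}
As $N\to\infty$,
\begin{multline}\label{H}
 W_N\simeq\frac{\I^{\mu-3/2}}{2\,(M-2)!}\sum_\ell\mathbf S^{\ell^0}_\ell
 \left[\sum_{c=1}^{2P}\chi^\ell(c)\,H_{M-2}\Bigl(\frac c{2P}\Bigr)\right]
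 \E^{-\pi\I N\frac P2\left(1+\sum_j\frac{\ell_j}{p_j}\right)^2}\\
 +\sum_{k=1}^{M-3}\Lambda_k[R_k]
 +\sum_{n\geq0}\frac{T(n)}{n!}\Bigl(\frac{\pi\I}{2PN}\Bigr)^n,
\end{multline}
where $T(n)=\kappa+\sum_{k=1}^{M-2}\Lambda_k[U_{k,n}]$. With $I_N$ in place of the last
series, \eqref{H} is an equality for all $N\geq2$.
\end{theorem}

In~\cite{H} the terms $\Lambda_k[R_k]$ are written out separately for even and odd $k$, with
the first sum of~\eqref{Lambda} folded as in Lemma~\ref{lem:regroup}. The term $\kappa$ is
absent there. It matters only for $\Sigma(2,3,5)$, where it is needed; see
Section~\ref{sec:ex}.

\begin{proof}
The formula for $T(n)$ is~\eqref{T} combined with Lemma~\ref{lem:regroup}. It remains to
match the terms of~\eqref{exact}. By~\eqref{K2} we have $H_k=N^{k-1/2}\beta_k$.

Let $k\leq M-3$. Since $w_k(-\ve)=(-1)^kw_k(\ve)$, we may replace $Q_k(a)$
in~\eqref{exact} by $\frac12\bigl(Q_k(a)+(-1)^kQ_k(-a)\bigr)$. This changes
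$\E^{-\pi\I ac/P}$ into $\cos(\pi ac/P)$ for even $k$, and into $-\I\sin(\pi ac/P)$ for odd
$k$. Pairing $c$ with $2P-c$ and using $\beta_k(1-x)=(-1)^k\beta_k(x)$, we obtain $R_k(a)$.
Lemma~\ref{lem:regroup} then gives $\Lambda_k[R_k]$.

Let $k=M-2$. Then $w_k(\ve)=(-1)^M\chi(a_\ve)/(M-2)!$, so this term of~\eqref{exact} is
\begin{equation}\label{top}
 \frac{(-1)^M\I^{-3/2}}{2\,(M-2)!}\sum_{c=0}^{2P-1}\widehat\chi(c)\,
 H_{M-2}\Bigl(\frac c{2P}\Bigr)\E^{-\frac{\pi\I Nc^2}{2P}},
\end{equation}
where, by the definition of $\chi^{\ell^0}$,
\[
 \widehat\chi(c)=\frac1{\sqrt{2P}}\sum_{a\bmod2P}\chi(a)\,\E^{-\frac{\pi\I ac}P}
 =-\frac{(-1)^c}{\sqrt{2P}}\prod_j\Bigl(-2\I\sin\frac{\pi c\,\ell^0_j}{p_j}\Bigr).
\]
If some $p_j$ divides $c$, then $\widehat\chi(c)$ and all $\chi^\ell(c)$ vanish. Otherwise,
since the $P/p_j$ have no common factor,
\[
 c\equiv P\Bigl(1+\sum_j\frac{\ve_j\ell_j}{p_j}\Bigr)\pmod{2P}
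\]
for some $\ve$ and $\ell$. The integers $\ve_j\ell_j$ are determined modulo $2p_j$ up to
adding $p_j$ to an even number of them, so the class of $\ell$ is unique. For this $c$,
\[
 \sin\frac{\pi c\,\ell^0_j}{p_j}
 =\ve_j\,(-1)^{\frac{P\ell^0_j}{p_j}+\sum_{l\neq j}\frac{P\ell^0_j\ell_l}{p_jp_l}}
 \sin\frac{\pi P\ell_j\ell^0_j}{p_j^2}.
\]
As $(-\I)^M=\I^{-\mu}\I^{M-\mu}$, we conclude that
\begin{equation}\label{fourier}
 \widehat\chi=\I^{-\mu}\sum_\ell\mathbf S^{\ell^0}_\ell\chi^\ell .
\end{equation}
Reversing one $\ve_j$ changes $c^2$ by $4P\ell_j/p_j$ times a multiple of $p_j$, so
$c^2\bmod4P$ is constant on the support of $\chi^\ell$. Since $(-1)^M\I^{-\mu}=\I^\mu$, it
follows that~\eqref{top} is the first term of~\eqref{H}.
\end{proof}

The highest power of $N$ in~\eqref{exact} comes from $k=M-2$ and $r=0$. Summing over $\ve$
in that term gives
\begin{multline*}
 Z_{N-2}=N^{M-3}\,\frac{2^{M-2}\,\E^{-\frac{\pi\I\phi}{2N}}\,\E^{-\frac{2M-3}4\pi\I}}
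 {(M-2)!\,\sqrt P}\\
 \times\sum_{c=0}^{2P-1}(-1)^{cM}B_{M-2}\Bigl(\frac c{2P}\Bigr)\,
 \E^{-\frac{\pi\I Nc^2}{2P}}\prod_j\sin\frac{\pi c}{p_j}+O(N^{M-4}).
\end{multline*}
This is~\cite[Proposition~4]{H}. The same term, rewritten by~\eqref{fourier}, is the
$S$-matrix expression of~\cite[Corollary~17]{H}. Thus~\eqref{fourier} is the direct proof
that the two agree.

\subsection{Eichler Integrals}

The proof above does not use the relation with Eichler integrals, but the two lemmas
yield it quickly. For $\operatorname{Re}t>0$ write
$F(t)=\sum_\nu\gamma(\nu)\,\E^{-\nu t/2P}$, and put
$\Psi(\tau)=\frac12\sum_\nu\gamma(\nu)\,q^{\nu^2/4P}$ with $q=\E^{2\pi\I\tau}$. By
Lemma~\ref{lem:pf},
\[
 \Psi(\tau)=\kappa\,q^{1/120}+\sum_{k=1}^{M-2}\frac{k}{2\,(2P)^{k-1}}
 \sum_{\nu>0}\nu^{k-1}C_k(\nu)\,q^{\nu^2/4P},
\]
where $C_k$ is $2P$-periodic, equals $w_k(\ve)$ at $-a_\ve$, and vanishes elsewhere. It has
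the parity of $k$. Let $\iota=k\bmod2$. The inner sum is then a constant multiple of a
$\tau$-derivative of $\sum_{\nu>0}\nu^{1-\iota}C_k(\nu)q^{\nu^2/4P}$. This series is the
Eichler integral of the theta series
$\frac12\sum_{\nu\in\mathbb Z}\nu^\iota C_k(\nu)q^{\nu^2/4P}$ of weight $\frac12+\iota$.

The following form of the limit theorem is due to Fuji, Iwaki, Murakami and
Terashima~\cite{FIMT}; see also~\cite{AM}. The first half of the proof follows~\cite{FIMT},
and the Gaussian integral in the second half is as in~\cite[Theorem~1]{HLSS}.

\begin{prop}
We have $\lim_{v\searrow0}\Psi(1/N+\I v)=W_N$.
\end{prop}

\begin{proof}
The classical evaluation $\sum_{n\bmod L}\E^{-\pi\I(n-\nu)^2/L}=\E^{-\pi\I/4}\sqrt L$ gives,
for $\operatorname{Re}t>0$,
\[
 A(t):=\frac{\E^{\pi\I/4}}{2\sqrt L}\sum_{n=0}^{L-1}\E^{-\pi\I n^2/L}
 F\Bigl(t-\frac{2\pi\I n}N\Bigr)
 =\frac12\sum_\nu\gamma(\nu)\,\E^{\pi\I\nu^2/L}\,\E^{-\nu t/2P}.
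\]
By Lemma~\ref{lem:gauss}, the terms with $N\mid n$ add up to a multiple of $F(t)$. So $A$
is holomorphic at $0$, and $A(0)=W_N$ by~\eqref{start}. Now let $\rho=\sqrt{2\pi Pv}$, and
apply
$\E^{-\rho^2y^2}=\pi^{-1/2}\int_{\mathbb R}\E^{(1+\I u)^2-2\rho y(1+\I u)}\dd u$
termwise with $y=\nu/2P$. We get
\[
 \Psi(1/N+\I v)=\frac1{\sqrt\pi}\int_{\mathbb R}\E^{(1+\I u)^2}
 A\bigl(2\rho(1+\I u)\bigr)\,\dd u .
\]
The function $A$ has period $4\pi\I P$. Its poles are purely imaginary, nonzero, and of
order at most $M-2$. Hence $A(t)=O\bigl((|t|/\operatorname{Re}t)^{M-2}\bigr)$ for
$0<\operatorname{Re}t\leq1$, and dominated convergence gives the limit $A(0)$.
\end{proof}

\section{An Example: $\Sigma(2,3,5)$}\label{sec:ex}

Here $P=30$ and $w_1(\ve)=[\ve]$. The sign vectors with $[\ve]=1$ have
$a_\ve=1,11,19,29$, so~\eqref{T} reads
\[
 T(n)=1+\frac{60^{2n}}{2n+1}\sum_{a\in\{1,11,19,29\}}B_{2n+1}\Bigl(\frac a{60}\Bigr).
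\]
This gives $T(0)=1-1=0$ and $T(1)=1+119=120$, as $F(t)=t^2/30+O(t^4)$ requires. Without
$\kappa$ we would get $-1$ and $119$. So for this one manifold the Bernoulli formula for the
tail in~\cite[Theorem~16]{H} must be supplemented by $\kappa$, while the generating function
in~\cite[Theorem~18]{H} holds as stated.

\section{Conclusion and Discussion}\label{sec:concl}

Each ingredient of Hikami's formula has an elementary source. The polynomials $f^m_k$ are
the partial fraction coefficients of $F$, and the $S$-matrices arise when its poles are
translated to the origin. The Bernoulli polynomials come from the kernel $1/(\E^t-1)$, and
the numbers $K^{(j)}_{b,\iota}$ from the Gaussian factor. The additional terms for
$\sum_j1/p_j>1$ appear only when $s_\ve/2$ is reduced modulo $1$, and
Theorem~\ref{thm:main} has no need of them.

We have not asked which phases $-c^2/4P$ occur with a nonzero coefficient. For their
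relation to flat SU(2) connections see~\cite{AHLMSS}, and for the relation to lattice
points see~\cite{H}.

\appendix
\section{Elementary Identities}

\subsection{Bernoulli Polynomials}
They are defined by
\begin{equation}\label{bern}
 \frac{\E^{xt}}{\E^t-1}=\frac1t+\sum_{j\geq1}B_j(x)\frac{t^{j-1}}{j!},
\end{equation}
and satisfy $B_j(1-x)=(-1)^jB_j(x)$.

\subsection{The Polynomials $f^m_k$}
The left side of the first formula in~\eqref{deff} is $\prod_{j=1}^{m-1}(x+y+\frac m2-j)$.
Expanding it with the Stirling numbers $S^{(l)}_m$ of the first kind gives
$f^m_k(x)=\sum_{l=k}^m\frac1lS^{(l)}_m\binom lk(x+\frac m2)^{l-k}$, which is the definition
in~\cite{H}. In particular $f^m_m=1/m$, and $f^m_k=0$ for $k>m$. The product has parity
$(-1)^{m-1}$ in $x+y$. This fact and Pascal's rule give, respectively,
\begin{equation}\label{fprop}
 f^m_k(-x)=(-1)^{m-k}f^m_k(x),\qquad
 f^m_k\bigl(x+\tfrac12\bigr)-f^m_k\bigl(x-\tfrac12\bigr)=(m-1)f^{m-1}_k(x),
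\end{equation}
the second for $m\geq2$.

\subsection{The Numbers $K^{(j)}_{b,\iota}$}
In~\cite{H} they are defined by
\begin{equation}\label{K}
 K^{(j)}_{b,\iota}=\binom bj\prod_{l=0}^{b-j-1}\Bigl(\frac12+b-\iota-l\Bigr).
\end{equation}
With $k=2b+2-\iota$ and $r=b-j$, we have
\begin{equation}\label{K2}
 4^r\,r!\,K^{(j)}_{b,\iota}=\prod_{l=0}^{r-1}(2b-2l)(2b+1-2\iota-2l)
 =\frac{(k-1)!}{(k-1-2r)!}.
\end{equation}

\end{document}
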